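# Optimal Witnesses of Partial Entanglement for Many Bosons and Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optimal entanglement witness for indistinguishable particles requires the supremum of an observable over all $K$-separable states. This nonlinear problem has been solved only for special observables. We solve it for almost all observables of any given spectrum, for bosons and fermions, and for all partitions at once. Up to an error that is exponentially small in the system size, the supremum is the largest eigenvalue of one explicit block of the observable. The relative dimension of this block also fixes the largest violation that any witness can show, and we construct fidelity witnesses that attain it asymptotically. For fermions we obtain a sharp mode number up to which every state is $K$-separable, and a change of the optimal partition at the filling $(3-\sqrt5)/2$. Two exactly solved fermionic examples correct earlier claims.

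## I. Introduction

Entanglement among many particles is usually certified by a witness, an observable whose expectation value is non-negative on all separable states [1,2]. For indistinguishable particles, several notions of separability are in use [3]. Some assign the parties to orthogonal sets of modes [4]. Others call a state separable if it is a symmetric or antisymmetric product, so that the exchange symmetry alone does not count as entanglement [5,6].

Reusch, Sperling, and Vogel [7] developed the second notion for products of $K$ clusters of arbitrary sizes. Extending the method of Ref. [8], they derived separability eigenvalue (SEvalue) equations for the optimal constant of a witness. These are $K$ coupled nonlinear equations for each partition. Reference [7] treats them for two-particle projectors and for one interference observable, and it asks which observable witnesses a given state.

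Later work provides convergent hierarchies. Derksen, Johnston, and Lovitz optimize over any projective variety of pure states, with a convergence rate for Slater determinants [9]; see also Ref. [10]. Each level is a problem on several copies of the system. Typical states have been studied relative to Slater determinants or condensates, through nonlinear criteria [11] and through bounds on the maximal overlap [12–14]. For partial separability of many identical particles, we know of no general solution and of no determination of how strong a witness can be. A specific difficulty is that an antisymmetric product of normalized factors can have an arbitrarily small norm, so that bounds for distinguishable particles do not carry over.

In this paper we reduce the optimization, for almost every observable, to a single ordinary eigenvalue problem. We also determine the asymptotically optimal strength of $K$-separability witnesses and construct witnesses that reach it. We use three known tools: concentration of measure on nets [15], moments on the symmetric subspace [17], and the Lefschetz property of the exterior algebra [18,19]. That compressions govern such optimizations for two distinguishable parties is known from Ref. [16]. Our additions are the extremal subspace for identical particles and estimates that do not depend on the norm of the product.

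Section II introduces this subspace, and Sec. III contains the construction of witnesses. The many-body limit is evaluated in Sec. IV, and the two fermionic examples follow in Sec. V. Section VI concludes. The longer proofs are in the appendices.

## II. $K$-separable states and subspaces

We consider $N$ particles in $d\ge2$ orthonormal modes $e_1,\dots,e_d$. The $n$-particle space $\mathcal F_n$ is the symmetric power for bosons and the exterior power for fermions. Both products are written by juxtaposition, and $D=\dim\mathcal F_N$. For fermions we assume that the number of holes, $h=d-N$, is positive.

Let $2\le K\le N$. Following Ref. [7], a nonzero vector is $K$-separable if

$$\phi=b_1\cdots b_K,\qquad b_j\in\mathcal F_{N_j},\tag{1}$$

for some partition $N=N_1+\dots+N_K$ into positive integers. Mixtures of such vectors are the $K$-separable states. The optimal witness built from an observable $\hat L$ is

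$$\hat W=G_K(\hat L)\hat 1-\hat L,\qquad G_K(\hat L)=\sup_\phi\frac{\langle\phi|\hat L|\phi\rangle}{\langle\phi|\phi\rangle},\tag{2}$$

where $\phi$ ranges over all vectors (1). The SEvalue equations are the stationarity conditions of this quotient. No cluster can be larger than

$$M=N-K+1 .$$

We now single out a linear space $\mathcal S_K$ of $K$-separable vectors, with dimension $R_K$. For bosons, we take

$$\mathcal S_K=e_1^{K-1}\mathcal F_M,\qquad R_K=\binom{d+M-1}{M}.\tag{3}$$

For fermions, single orbitals compete with pairs. Let $\omega_s=e_{s+1}e_{s+2}+e_{s+3}e_{s+4}+\cdots$ pair up the modes after the first $s$, leaving the last one out if $d-s$ is odd. For $0\le s\le K-1$ and $n_s\geq1$, define

$$\mathcal S_{K,s}=e_1\cdots e_s\,\omega_s^{K-1-s}\,\mathcal F_{n_s},\qquad n_s=N-2(K-1)+s.\tag{4}$$

If $d\le2M$, we set $\mathcal S_K=\mathcal S_{K,0}$ and $R_K=D$. If $d>2M$, we set $s_*=\min\{K-1,\,d-2M\}$ and

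$$R_K=\max_{0\le s\le s_*,\ n_s\ge1}\binom{d-s}{n_s},\tag{5}$$

and $\mathcal S_K=\mathcal S_{K,s}$ for a maximizing $s$. The central quantity of this paper is the ratio

$$r_K=R_K/D .$$

Our error terms involve a number $Q=Nd+MQ_0$, which bounds the number of amplitudes in all factors except the largest. Here

$$Q_0=\binom{d+\lceil M/2\rceil-1}{\lceil M/2\rceil}\ \ \text{(bosons)},\qquad Q_0=\max_{0\le s<s_*,\ n_s\ge2}\binom{d-s}{\lfloor n_s/2\rfloor+1}\ \ \text{(fermions)}.$$

For fermions, $Q_0=0$ if $d\le 2M$ or if no such $s$ exists. We speak of *bounded filling* if $N\le cd$ for bosons, or $h\ge d/c$ for fermions, with a constant $c\geq 1$. Implied constants may depend on $c$.

**Result 1.**

(a) The space $\mathcal S_K$ has dimension $R_K$, and its nonzero vectors are $K$-separable. In particular, every fermionic state is $K$-separable if $d\le2M$.

(b) There are at most $2^N$ matrices $T(z)$ with $D$ rows such that each $K$-separable vector lies in the closure of one of the sets $\bigcup_z\operatorname{im}T(z)$. The entries of each matrix are polynomials of degree at most $N$ in at most $Q$ complex variables $z$, and its rank never exceeds $R_K$.

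(c) Assume bounded filling, and $d>2M$ for fermions. There is a constant $\theta<1$ with $Q=O(d^2R_K^\theta)$. Uniformly in $K\le N-2$,

$$Q\ln(NR_K)/R_K=O(\ln d/d).\tag{6}$$

The left-hand side of Eq. (6) is exponentially small in $d$ if $M/d$ is bounded away from zero.

Part (a) is proved in Appendix A, and parts (b) and (c) in Appendix B. In words, the $K$-separable vectors are swept out by subspaces no larger than $\mathcal S_K$, and these depend on comparatively few parameters.

## III. Construction of optimal witnesses

### A. A bound for all observables

Since $\hat L$ can be shifted, we assume $\hat L\ge0$. The largest factor by which any state can violate the criterion $\langle\hat L\rangle\le G_K(\hat L)$, for any observable, is $1/\Gamma_K$, where

$$\Gamma_K=\inf_{\hat L\ge0,\ \hat L\neq0}G_K(\hat L)/\|\hat L\| .$$

**Result 2.** For every state $\hat\rho$ there is a state $\hat\sigma$ such that $r_K\hat\rho+(1-r_K)\hat\sigma$ is $K$-separable. Hence $\Gamma_K\ge r_K$.

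To prove this, let $\hat P_u$ project onto $u^{\otimes N}\mathcal S_K$ for a mode transformation $u\in U(d)$. These spaces consist of $K$-separable vectors. The group acts irreducibly on $\mathcal F_N$, so $\int du\,\hat P_u=r_K\hat 1$. Therefore

$$\frac1{r_K}\int du\,\hat P_u\hat\rho\hat P_u=r_K\hat\rho+\frac1{r_K}\int du\,(\hat P_u-r_K)\hat\rho(\hat P_u-r_K).$$

The left-hand side is a $K$-separable state, and the last term is positive semidefinite with trace $1-r_K$. Taking the expectation value of $\hat L$ gives $G_K(\hat L)\ge r_K\operatorname{tr}(\hat\rho\hat L)$ for all $\hat\rho$.

### B. Solution for almost all observables

Let $\lambda_K(\hat L)$ be the largest eigenvalue of the $R_K\times R_K$ block of $\hat L$ on $\mathcal S_K$. By Result 1(a), $\lambda_K\le G_K$. Typically, no other product in any partition does noticeably better.

**Result 3.** Let $0\le\hat L_0\le\hat 1$ be arbitrary, and let $\hat L=\hat U\hat L_0\hat U^\dagger$ with $\hat U$ a Haar-distributed unitary on $\mathcal F_N$. Put $Y=QDN$. With probability at least $1-Y^{-Q}$,

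$$\sqrt{\lambda_K(\hat L)}\le\sqrt{G_K(\hat L)}\le\sqrt{\lambda_K(\hat L)}+\varepsilon,\qquad\varepsilon=46\sqrt{Q\ln Y/D}.\tag{7}$$

The proof is in Appendix C. With the same probability,

$$\hat W=\big(\sqrt{\lambda_K(\hat L)}+\varepsilon\big)^2\hat 1-\hat L$$

is a witness whose constant exceeds the optimal one by at most $2\varepsilon+\varepsilon^2$.

Suppose $N/d\to\nu>0$, with $\nu<1$ for fermions. Then $D$ grows exponentially and $Q=O(d^2D^\theta)$, so $\varepsilon$ is exponentially small in $d$ for every $K$. One diagonalization thus replaces the SEvalue equations of all partitions.

### C. Witnesses of maximal strength

Label the Fock states by $x=1,\dots,D$. Choose an integer $k\geq1$ and a prime $p>\max\{D,k\}$. For a polynomial $f$ of degree at most $k$ with coefficients modulo $p$, define

$$|\psi_f\rangle=D^{-1/2}\sum_{x=1}^De^{2\pi if(x)/p}|x\rangle .$$

**Result 4.** Let $0<\delta<1$. For all but a fraction $\delta$ of the polynomials $f$,

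$$G_K(|\psi_f\rangle\langle\psi_f|)\le\frac{R_K+k}{D}\left[\frac{2^N(kN+1)^Q}{\delta}\right]^{1/k}.\tag{8}$$

The same bound holds with probability at least $1-\delta$ for a Haar-random state. Consequently, at bounded filling and uniformly in $2\le K\le N-2$,

$$\Gamma_K=r_K\left[1+O\big(\sqrt{\ln d/d}\big)\right].\tag{9}$$

The relative error is exponentially small in $d$ if $M/d$ is bounded away from zero.

The proof is in Appendix D. Equation (9) also gives the best possible tolerance to unknown noise. For a suitable $k$, the fidelity witness detects $q|\psi_f\rangle\langle\psi_f|+(1-q)\hat\sigma$ for every $\hat\sigma$ once $q>r_K[1+o(1)]$. By Result 2, no state at all withstands every noise at $q=r_K$. For typical pure states, this answers the question of Ref. [7]: the projector onto the state is a witnessing observable of asymptotically maximal strength.

### D. Fixed partitions

The same proofs apply to a single partition $N_1\le\dots\le N_K$. Let $T$ be the multiplication of $\mathcal F_{N_K}$ by $b_1\cdots b_{K-1}$. Replace $\mathcal S_K$ by the range of $T$ for generic factors, $R_K$ by its dimension $R$, and $Q$ by $\sum_{j<K}\dim\mathcal F_{N_j}$. Then Result 2 and Eqs. (7) and (8) hold for this partition.

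Suppose that $N-N_K$ is bounded and $N/d\to\nu$ as above. Then $Q$ is polynomial in $d$, while $R$ is exponential; for fermions, Slater factors show that $R\ge\binom{d-N+N_K}{N_K}$. With $k=Qd$ and $\delta=e^{-Q}$, the bound (8) becomes $[1+o(1)]R/D$. An asymptotically optimal witness for such a partition is therefore specified by polynomially many bits.

## IV. Many-body example

Let $K$ be fixed and $N/d\to\nu$. For bosons, Eqs. (3) and (9) give

$$\Gamma_K\to\left(\frac{\nu}{1+\nu}\right)^{K-1}.$$

For fermions with $\nu\le1/2$, the terms in Eq. (5) satisfy

$$\binom{d-s}{n_s}\Big/\binom dN\to\nu^s\left(\frac{\nu}{1-\nu}\right)^{2(K-1-s)}.$$

The maximum of this expression is at $s=K-1$ or at $s=0$. For $\nu>1/2$, eventually $d\le2M$. Hence

$$\Gamma_K\to\begin{cases}\nu^{K-1},&0<\nu\le(3-\sqrt5)/2,\\[2pt] [\nu/(1-\nu)]^{2(K-1)},&(3-\sqrt5)/2\le\nu\le1/2,\\[2pt] 1,&1/2\le\nu<1.\end{cases}\tag{10}$$

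At low filling, the best approximation of a typical state splits off single orbitals. Above the filling $(3-\sqrt5)/2\approx0.38$ it splits off pairs. A test that excludes only single-orbital factors is then no longer sufficient.

The threshold $d=2M$ of Result 1(a) is sharp for large systems at bounded filling. For $d>2M$ we have $r_K\le1-1/d$ (Appendix A), while the error in Eq. (9) is exponentially small near the threshold. Already $d=2M+1$ therefore admits states that are detectably not $K$-separable. For $K=2$, genuine multipartite entanglement in the sense of Eq. (1) is impossible for $d\le2N-2$, and it occurs at $d=2N-1$ for large $N$.

At half filling, $d=2N$, the term $s=0$ gives

$$r_K\ge\prod_{i=1}^{2(K-1)}\frac{N-i+1}{N+i}\ge1-\frac{4(K-1)^2}{N}\tag{11}$$

for $2(K-1)<N$. By Result 2, every state is then within trace distance $4(K-1)^2/N$ of a $K$-separable one. If $(K-1)/\sqrt N\to\kappa$, the ratio of consecutive terms in Eq. (5) tends to $1/2$. The product in Eq. (11) then equals $r_K$, and

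$$\Gamma_K\to e^{-4\kappa^2}.$$

Robust witnesses at half filling thus exist exactly when $K$ is at least of order $\sqrt N$.

## V. Two exact fermionic examples

Pair factors also affect two statements of Ref. [7]. The proofs for this section are in Appendix E.

### A. Interference observable

Take the normalized determinants $\Phi_1=e_1\cdots e_N$ and $\Phi_2=e_{N+1}\cdots e_{2N}$, and let

$$\hat L=|\Phi_1\rangle\langle\Phi_2|+|\Phi_2\rangle\langle\Phi_1|.$$

Reference [7] states the bound $2^{1-K}$ for every partition and every statistics. Its derivation restricts each factor to a two-dimensional space. Without this restriction, we find for fermions

$$G_K(\hat L)=\min\{1,\,2^{N-2K}\}\tag{12}$$

for all $K<N$ if $N$ is even, and for $N/2<K<N$ if $N$ is odd.

In this range, Eq. (12) exceeds $2^{1-K}$ whenever $K\le N-2$. For $N=5$ and $K=3$, the bound is $1/2$ instead of $1/4$. For even $N$, the state $\Phi_1+\Phi_2$ is itself a product of $N/2$ pairs.

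### B. A supremum that is not an SEvalue

For four fermions in twelve modes, let

$$\psi=e_1e_2\,\alpha+e_3e_4\,\beta,\qquad\alpha=e_5e_6+e_7e_8,\qquad\beta=e_9e_{10}+e_{11}e_{12}.\tag{13}$$

This vector is not $2$-separable, but it is a limit of products of two pairs. The set of $2$-separable fermionic states is therefore not closed, and no witness detects $\psi$.

For the projector onto $\psi$, we have $G_2=1$, while the largest solution of the SEvalue equations is strictly smaller. The operator constructed from that solution is negative on some separable states. Hence the largest SEvalue cannot in general be identified with $G_K$ for fermions. All results in Secs. III and IV concern the true supremum (2), including such limits.

## VI. Conclusions

For almost every observable of a given spectrum, the optimal $K$-separability witness for many bosons or fermions follows from one explicit block of the observable. The relative dimension $r_K$ of that block is the asymptotically optimal witness constant and noise threshold. For fermions, pair factors cause a change of the optimal partition and a sharp mode threshold, and they require corrections to the earlier treatment.

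The constructions are probabilistic. They hold for all but a tiny fraction of observables, but they do not certify a particular one. The relative estimate (9) does not cover $K=N-1$ and $K=N$, although Eqs. (7) and (8) do. We have not determined the interference bound for odd $N$ with $K<N/2$, nor for bosons. Deterministic witnesses that attain $r_K$ remain to be found.

## Appendix A: Separable subspaces

Let $\omega$ pair up $m$ fermionic modes as in Sec. II. We use the following property.

*Multiplication by $\omega^j$, from $n$ to $n+2j$ particles, is injective if $2(n+j)\le m$ and surjective if $2(n+j)\ge m$.* (A1)

For $m=2a$, the hard Lefschetz theorem states that $\omega^{a-n}$ maps degree $n\le a$ bijectively onto degree $2a-n$ [18, Prop. 1.2.30]. If $n+j\le a$, then $\omega^j$ is the first factor of this bijection. If $n+j\ge a$, it is the last factor of the bijection onto degree $n+2j$. For $m=2a+1$, we split the space according to the occupation of the unpaired mode and apply the even case in degrees $n$ and $n-1$. This proves (A1).

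The vectors in Eq. (4) have $s+(K-1-s)+1=K$ factors. We apply (A1) with $m=d-s$, $j=K-1-s$, and $n=n_s$, for which $n+j=M$.

- If $d\le2M$, then $n_0=2M-N\geq h\geq1$ and $\mathcal S_{K,0}=\mathcal F_N$.
- If $s\le d-2M$, then $\dim\mathcal S_{K,s}=\binom{d-s}{n_s}$.

For bosons, multiplication by a nonzero polynomial is injective. This proves Result 1(a).

Now let $d>2M$. We have $n_{s_*}=M$ if $M\le h$, and $n_{s_*}=h$ otherwise. In both cases,

$$R_K\ge\binom{d-s_*}{n_{s_*}}=\binom{d-s_*}{N-s_*}\ge\binom{M+h}{M}.\tag{A2}$$

Finally, we show $r_K\le1-1/d$. For $s\ge1$, we have $\dim\mathcal S_{K,s}\le\binom{d-s}{N-s}\le(N/d)D$. For $s=0$, we have $n_0<\min\{N,h\}\le d/2$, so $\binom d{n_0}/D\le d/(d+2)$. Both ratios are at most $1-1/d$.

## Appendix B: Families of subspaces

We assign at most one matrix $T(z)$ to each of the at most $2^{N-1}$ partitions. Since $\sum_j(N_j-1)=M-1$, fewer than $M$ factors contain more than one particle.

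### 1. Bosons

Let $T$ multiply the largest factor by the others, whose amplitudes form $z$. The largest factor has at most $M$ particles, so the rank is at most $R_K$. The two largest factors together have at most $M+1$ particles. Every factor in $z$ thus has at most $\lceil M/2\rceil$ particles, and $z$ has at most $Q$ components.

### 2. Fermions

For $d\le2M$, the identity matrix suffices. Let $d>2M$, and let the partition have exactly $s$ single-particle factors $u_1,\dots,u_s$.

If $s\ge s_*$, we keep $s_*$ of them and merge all remaining factors. Let $T(z)\chi=u_1\cdots u_{s_*}\chi$ with $\chi\in\mathcal F_{N-s_*}$. Its rank is at most $\binom{d-s_*}{N-s_*}\le R_K$ by Eq. (A2).

If $s<s_*$, there are $K-s\ge2$ further factors, each with at least two particles. The largest has at most $n_s$ particles, and the two largest together have at most $n_s+2$. All but the largest therefore have at most $\lfloor n_s/2\rfloor+1$ particles. Moreover,

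$$2\le n_s\le M-1,\qquad 2n_s\le d-s.\tag{B1}$$

After an arbitrarily small perturbation, $u_1,\dots,u_s,e_{s+1},\dots,e_d$ form a basis. We expand the further factors in this basis. Terms containing some $u_i$ vanish in the product, so these factors may be taken on the last $d-s$ modes.

Again, let $T$ multiply the largest factor by the others. By Eq. (B1), the binomial coefficients increase in the relevant range. The rank is thus at most $\binom{d-s}{n_s}\le R_K$, and there are at most $Q$ variables. This proves Result 1(b).

### 3. Number of parameters

We first show $Q_0\le dR_K^\theta$. For fermions, put $m=d-s$, $\ell=\lfloor n_s/2\rfloor$, and $t=m/\ell\ge4$. Then

$$\frac{\binom m{2\ell}}{\binom m\ell}=\prod_{i=0}^{\ell-1}\frac{m-\ell-i}{2\ell-i}\ge\left(\frac{t-1}2\right)^\ell,\qquad\binom m\ell\le(\mathrm et)^\ell .$$

Since $[(t-1)/2]^6\ge\mathrm et$ for $t\ge4$, we obtain $\binom m\ell\le\binom m{2\ell}^{6/7}\le R_K^{6/7}$. Also $\binom m{\ell+1}\le d\binom m\ell$, so $\theta=6/7$ suffices.

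For bosons, the case $M=1$ is trivial. Otherwise, put $D_n=\dim\mathcal F_n$, $\ell=\lfloor M/2\rfloor$, and $t=(d-1)/\ell\ge1/c$. Then

$$D_{2\ell}/D_\ell\ge(1+t/2)^\ell,\qquad D_\ell\le[\mathrm e(1+t)]^\ell,\qquad Q_0\le dD_\ell .$$

Choose $\gamma$ such that $(1+t/2)^\gamma\ge\mathrm e(1+t)$ for all $t\ge1/c$. Then $\theta=\gamma/(\gamma+1)$ suffices. In both cases, $Q=O(d^2R_K^\theta)$.

By Eqs. (3) and (A2), $R_K\ge\binom{M+d'}M$ with $d'\ge d/2c$. Fix an integer $M_0\ge4/(1-\theta)$.

- For $M\ge M_0$, $R_K$ is at least of order $d^{M_0}$. The bound $Q=O(d^2R_K^\theta)$ then gives Eq. (6).
- For $3\le M<M_0$, we use $Q_0\le d^{\lceil M/2\rceil}$. Then $Q=O(d^{M-1})$, while $R_K$ is at least of order $d^M$. This again gives Eq. (6).

If $M/d$ is bounded away from zero, $R_K$ is exponentially large, and so is $R_K/Q$. This proves Result 1(c).

## Appendix C: Typical observables

### 1. Covering

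Let $T(z)$ be a matrix from Result 1(b), with maximal rank $R\geq1$. We claim that there are at most $Y^{5Q}$ subspaces $E_i$ of dimension $R$ such that every unit vector in the closure of $\bigcup_z\operatorname{im}T(z)$ is within distance $D^{-1/2}$ of some $E_i$.

Choose $R$ columns of $T$ that are independent for some $z$. They are independent on a dense set $\Omega$, where they span $\operatorname{im}T(z)$. Their exterior product $w(z)$ is a polynomial of degree at most $DN$. Denote its normalization by $\tilde w(z)$.

Suppose that $z_1,\dots,z_J\in\Omega$ satisfy

$$|\langle\tilde w(z_i)|\tilde w(z_j)\rangle|^2<1-1/D\qquad(i\ne j).\tag{C1}$$

We bound $J$ by Welch's tensor-power argument [22]. Put $k=Y^3$. Counting monomials, the vectors $w(z)^{\otimes k}$ span a space of dimension at most $B=(kDN+1)^Q$, and $2B\le Y^{5Q}$. The Gram matrix $C$ of the vectors $\tilde w(z_i)^{\otimes k}$ has rank at most $B$, so

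$$J^2=(\operatorname{tr}C)^2\le B\operatorname{tr}C^2\le BJ+BJ^2e^{-k/D}.$$

Since $k/D\ge5Q\ln Y$, the last term is at most $J^2/2$. Hence $J\le2B\le Y^{5Q}$.

Take a maximal set satisfying Eq. (C1), and let $E_i=\operatorname{im}T(z_i)$. For every $z\in\Omega$, some squared overlap $|\langle\tilde w(z)|\tilde w(z_i)\rangle|^2$ is at least $1-1/D$. This overlap is the product of the squared cosines of the principal angles between $\operatorname{im}T(z)$ and $E_i$. Each angle therefore has a sine of at most $D^{-1/2}$. The claim follows for $z\in\Omega$, and for the closure by continuity.

No lower bound on the nonzero singular values of $T(z)$ was needed. This is why cancellations in antisymmetric products do not affect the estimate.

### 2. Concentration

For a subspace $E$ with projector $\hat P_E$, let $F_E(\hat U)=\|\hat L_0^{1/2}\hat U^\dagger\hat P_E\|$. This function is 1-Lipschitz in the Hilbert–Schmidt norm, and $F_{\mathcal S_K}^2=\lambda_K(\hat L)$. Its mean $\mu(\dim E)$ depends only on the dimension and is nondecreasing in it.

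A 1-Lipschitz function on $U(D)$ exceeds its mean by $t$ with probability at most $e^{-(D-2)t^2/24}$ [23, Thm. 5.17]. We apply this to $-F_{\mathcal S_K}$ and to all $F_{E_i}$ of all families. These are at most $2^NY^{5Q}+1\le Y^{6Q}$ functions. Choose $t^2=168\,Q\ln Y/(D-2)$. With probability at least $1-Y^{-Q}$,

$$F_{E_i}\le\mu(R_K)+t\le F_{\mathcal S_K}+2t\qquad\text{for all }i .$$

Every normalized $K$-separable vector is within $D^{-1/2}$ of some $E_i$. It therefore satisfies

$$\|\hat L^{1/2}\phi\|\le\sqrt{\lambda_K(\hat L)}+2t+D^{-1/2}.$$

Since $D\ge3$, we have $2t+D^{-1/2}\le\varepsilon$. This proves Result 3.

## Appendix D: Fidelity witnesses

We adapt the moment method of Ref. [17]. Polynomial phases as a substitute for independent ones are familiar from state designs [20].

Let $V$ be the span of $\phi^{\otimes k}$ over all $K$-separable $\phi$, with projector $\hat P_V$. For each family, $T(z)^{\otimes k}$ is a polynomial of degree at most $kN$. All its values are thus linear combinations of at most $(kN+1)^Q$ fixed values $T(z_i)^{\otimes k}$. Consequently, $(T(z)\chi)^{\otimes k}$ lies in the sum of the $k$th symmetric powers of the spaces $\operatorname{im}T(z_i)$. This sum is closed, so it also contains the limits. We conclude that

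$$\dim V\le2^N(kN+1)^Q\binom{R_K+k-1}{k}.\tag{D1}$$

For every unit vector $\psi$,

$$G_K(|\psi\rangle\langle\psi|)^k\le\langle\psi^{\otimes k}|\hat P_V|\psi^{\otimes k}\rangle .$$

Now average $(|\psi_f\rangle\langle\psi_f|)^{\otimes k}$ over $f$. The matrix element between $(x_1,\dots,x_k)$ and $(y_1,\dots,y_k)$ equals $D^{-k}$ if the first $k$ power sums of the two tuples agree modulo $p$, and it vanishes otherwise. By Newton's identities and $p>\max\{D,k\}$, the power sums agree exactly when the tuples are permutations of each other.

The average is therefore a direct sum of constant blocks of size at most $k!$, and its norm is at most $k!/D^k$. For Haar-random states, the norm is $1/\binom{D+k-1}k$, which obeys the same bound. With Eq. (D1), we find

$$\mathbb E\,G_K^k\le\frac{k!\dim V}{D^k}\le2^N(kN+1)^Q\left(\frac{R_K+k}D\right)^k .$$

Markov's inequality gives Eq. (8).

Equation (9) is trivial for fermions with $d\le2M$. Otherwise, let $\xi=Q\ln(NR_K)/R_K$, which tends to zero by Eq. (6). Choose $k=\lceil R_K\sqrt\xi\,\rceil$ and $\delta=e^{-Q}$. The logarithm of the bracket in Eq. (8) is $O(R_K\xi)$, so the right-hand side is $r_K[1+O(\sqrt\xi)]$. Results 1(c) and 2 complete the proof.

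## Appendix E: Fermionic examples

### 1. Interference observable

Put $s=\max\{0,2K-N\}<N$. Every partition into $K$ clusters has at least $s$ single-particle factors. For $s=0$, the upper bound in Eq. (12) is just $\|\hat L\|=1$.

For $s\ge1$, a $K$-separable vector lies in the range of a projector $\hat P$ that requires $s$ orthonormal orbitals $u_i$ to be occupied. This operator moves at most $s<N$ particles, so $\langle\Phi_1|\hat P|\Phi_2\rangle=0$. Hence

$$\|\hat P\hat L\hat P\|=\|\hat P\Phi_1\|\,\|\hat P\Phi_2\|=\sqrt{\det A_1\det A_2},$$

by Wick's theorem. Here $A_a$ is the compression to $\operatorname{span}\{u_i\}$ of the projector onto the orbitals of $\Phi_a$. Since $A_2\le1-A_1$, we have $\det A_1\det A_2\le\det[A_1(1-A_1)]\le4^{-s}$. Thus $G_K\le2^{-s}$.

In the range of Eq. (12), $N-s=2a$ is even. Let $\Phi_1'$ and $\Phi_2'$ be the determinants of the last $2a$ orbitals of $\Phi_1$ and $\Phi_2$. Let $\eta_1$ and $\eta_2$ pair up these orbitals consecutively. Pair states commute, so

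$$\prod_{\zeta^a=-1}(\eta_1-\zeta\eta_2)=\eta_1^a+\eta_2^a=a!\,(\Phi_1'+\Phi_2').$$

The vector $\prod_{i=1}^s(e_i+e_{N+i})\,(\Phi_1'+\Phi_2')$ therefore has $s+a\ge K$ factors. Its squared norm is $2^{s+1}$, and its overlaps with $\Phi_1$ and $\Phi_2$ equal one. It attains $2^{-s}$, which proves Eq. (12).

### 2. Failure of closedness

A similar degeneration is known for sums of products of polynomials [21]. For the vector (13), we have

$$[e_1e_2+e_3e_4+t(\alpha-\beta)]\,[e_1e_2-e_3e_4+t(\alpha+\beta)]=2t\psi+O(t^2).$$

So $\psi$ is a limit of products of two pairs.

The four determinants in $\psi$ differ pairwise in at least two orbitals. Its one-particle density matrix is therefore diagonal, with occupations $1/2$ and $1/4$. No orbital is fully occupied, which excludes the partition $(1,3)$. Also, the support of $\psi$, the smallest mode space that carries it, has dimension twelve.

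To exclude the partition $(2,2)$, we use an auxiliary fact: *two nonzero pair states with $bc=0$ are supported in a common space of dimension at most four.* This is clear if both are determinants. Otherwise, let $b$ have a support $E$ of dimension $2a\ge4$. In a suitable basis of $E$, it has the form of $\omega$ in (A1). The parts of $c$ with zero, one, or two particles in $E$ are separately annihilated by $b$. By (A1), the first two vanish, and the third vanishes unless $a=2$. This proves the fact.

Now suppose $\psi=bc$. For $i\in\{1,2\}$ and $j\in\{3,4\}$, write

$$b=\bar b+e_iu+e_jv,\qquad c=\bar c+e_iu'+e_jv',$$

where $\bar b$ and $\bar c$ contain neither $e_i$ nor $e_j$. Setting $e_i=e_j=0$ annihilates $\psi$, so $\bar b\bar c=0$. If $\bar b$ and $\bar c$ were both nonzero, $\psi$ would be supported on at most $4+6=10$ modes. Hence one of them vanishes, and the corresponding factor is supported on at most four modes.

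The two factors cannot both have so small a support. The same factor, say $b$, therefore satisfies $\bar b=0$ for all four choices of $(i,j)$. Each monomial of $b$ must meet all four sets $\{i,j\}$, which forces $b=\kappa_1e_1e_2+\kappa_2e_3e_4$.

Let $c_0$ be the part of $c$ on the modes $5,\dots,12$. Comparing terms in $\psi=bc$ gives $\alpha=\kappa_1c_0$ and $\beta=\kappa_2c_0$, a contradiction. Thus $\psi$ is not $2$-separable. As a pure state, it is not a mixture of $2$-separable vectors either.

Finally, for each partition the SEvalues are the critical values of the real rational function in Eq. (2) on the open set $bc\ne0$. By the semialgebraic Sard theorem, there are finitely many of them [24, Thm. 9.6.2]. For the projector onto $\psi$, each is attained by a product and is therefore less than one. Their maximum is strictly below $G_2=1$.

## References

[1] R. Horodecki, P. Horodecki, M. Horodecki, and K. Horodecki, *Quantum entanglement*, Rev. Mod. Phys. **81**, 865 (2009).

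[2] O. Gühne and G. Tóth, *Entanglement detection*, Phys. Rep. **474**, 1 (2009).

[3] F. Benatti, R. Floreanini, F. Franchini, and U. Marzolino, *Entanglement in indistinguishable particle systems*, arXiv:2007.06253.

[4] T. Ichikawa, T. Sasaki, and I. Tsutsui, *Separability of N-particle fermionic states for arbitrary partitions*, arXiv:0910.1658.

[5] J. Schliemann, J. I. Cirac, M. Kuś, M. Lewenstein, and D. Loss, *Quantum correlations in two-fermion systems*, Phys. Rev. A **64**, 022303 (2001).

[6] J. Grabowski, M. Kuś, and G. Marmo, *Entanglement for multipartite systems of indistinguishable particles*, J. Phys. A **44**, 175302 (2011).

[7] A. Reusch, J. Sperling, and W. Vogel, *Entanglement witnesses for indistinguishable particles*, arXiv:1501.02595.

[8] J. Sperling and W. Vogel, *Multipartite entanglement witnesses*, Phys. Rev. Lett. **111**, 110503 (2013).

[9] H. Derksen, N. Johnston, and B. Lovitz, *X-arability of mixed quantum states*, arXiv:2409.18948.

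[10] L. T. Weinbrenner, A. Rico, K. Goodenough, X.-D. Yu, and O. Gühne, *Complete hierarchies for the geometric measure of entanglement*, arXiv:2601.23243.

[11] M. Oszmaniec and M. Kuś, *Fraction of isospectral states exhibiting quantum correlations*, arXiv:1312.7359.

[12] S. Friedland and T. Kemp, *Most boson quantum states are almost maximally entangled*, Proc. Amer. Math. Soc. **146**, 5035 (2018).

[13] S. Dartois and P. Radpay, *On the injective norm of random fermionic states and skew-symmetric tensors*, arXiv:2510.25474.

[14] S. Dartois and B. McKenna, *A moment-based approach to the injective norm of random tensors*, arXiv:2603.01342.

[15] P. Hayden, D. W. Leung, and A. Winter, *Aspects of generic entanglement*, Commun. Math. Phys. **265**, 95 (2006).

[16] S. Belinschi, B. Collins, and I. Nechita, *Eigenvectors and eigenvalues in a random subspace of a tensor product*, Invent. Math. **190**, 647 (2012).

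[17] A. W. Harrow, *The church of the symmetric subspace*, arXiv:1308.6595.

[18] D. Huybrechts, *Complex Geometry: An Introduction* (Springer, 2005).

[19] G. Moreno-Socías and J. Snellman, *Some conjectures about the Hilbert series of generic ideals in the exterior algebra*, arXiv:math/0007089.

[20] A. Ambainis and J. Emerson, *Quantum t-designs: t-wise independence in the quantum world*, Proc. 22nd IEEE Conference on Computational Complexity, 129 (2007).

[21] E. Ballico, A. Bik, A. Oneto, and E. Ventura, *The set of forms with bounded strength is not closed*, C. R. Math. **360**, 371 (2022).

[22] L. R. Welch, *Lower bounds on the maximum cross correlation of signals*, IEEE Trans. Inf. Theory **20**, 397 (1974).

[23] E. S. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge University Press, 2019).

[24] J. Bochnak, M. Coste, and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998).
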